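\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{mydef}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}

\begin{document}

\title[Bethe ansatz for the elliptic spin Calogero--Sutherland model]
{Nested Bethe ansatz for the \\ elliptic spin Calogero--Sutherland model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eigenfunctions and eigenvalues of the elliptic Calogero--Sutherland operator
for $N$ particles of spin $1/2$ are found by a nested Bethe ansatz. As in
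Billey's solution of the spinless Ruijsenaars model, we work in a zero weight
space built on a symmetric power. Each reversed spin adds a vector
representation, whose evaluation point becomes a Bethe parameter. For all but
finitely many couplings, generic quasi-momenta and small nome, the resulting
Floquet eigenfunctions are shown to be complete.
\end{abstract}

\section{Introduction}

This paper gives a Bethe ansatz solution of the operator
\begin{equation}\label{H}
H=\frac12\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}
-\sum_{i<j}\ell(\ell+P_{ij})\,\wp(x_i-x_j),
\end{equation}
which acts on functions with values in $(\C^2)^{\otimes N}$. Here $P_{ij}$
exchanges two spins. Up to sign, $H$ is the elliptic version of the spin
Calogero--Sutherland Hamiltonian of~\cite{HH,HW,MP}. The trigonometric version
is solved through its Yangian symmetry~\cite{BGHP,TU}, a method that does not
extend to~(\ref{H}). Commuting integrals of $H$ were constructed by
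Chalykh~\cite{Ch}. To our knowledge, a Bethe ansatz was available only in two
situations. If at most one spin is reversed, or if $\ell=\pm1$, then $H$ is a
Knizhnik--Zamolodchikov--Bernard (KZB) operator, and for integer $\ell$ the
results of Felder and Varchenko~\cite{FV95} apply. In the limit
$\ell\to\infty$ one obtains the Inozemtsev chain, solved in~\cite{In95,In00}
(see also~\cite{KL22}). Here we treat finite coupling and any number $M$ of
reversed spins.

Billey~\cite{Bi} solved the spinless elliptic Ruijsenaars model by realizing it,
after~\cite{FV97}, on the zero weight space of $S^{N\ell}\C^N$. A nested Bethe
ansatz then applies, in which the parameters of each step are the evaluation
points of the next. We use this idea in its differential form, due
to~\cite{FV95}, and add one step. We take the module
$S^{N\ell-M}\C^N\otimes(\C^N)^{\otimes M}$ and treat the $M$ new evaluation
points as Bethe parameters too. Its zero weight space contains states with
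several reversed spins on one particle. These produce unwanted terms, which we
cancel by multiplying with a function $F$ of the positions of the reversed
spins. The use of such a factor, with simple poles, is Inozemtsev's idea, and
$F$ becomes his function at $\ell=\infty$. At finite $\ell$ it solves a different
equation, which we study through the monodromy of the elliptic Dunkl
operators~\cite{BFV,Che,EM}.

Section~\ref{2} fixes the notation, and section~\ref{3} describes the KZB
operators. The ansatz is introduced in section~\ref{4}. In section~\ref{5} we
prove that it gives eigenfunctions of $H$ for every complex $\ell\neq1$. The
equation for $F$ is overdetermined, and section~\ref{6} shows that it is
nevertheless solvable for every $M$ and $\ell$. Section~\ref{7} gives the Bethe
equations and the eigenvalues at integer coupling. Section~\ref{8} proves
generic completeness and states its limits.

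\section{The spin Calogero--Sutherland operator}\label{2}

Let $\Imag\tau>0$, $p=\e^{2\pi\I\tau}$ and $\Lambda=\Z+\tau\Z$. Let $\wp$ be the
Weierstrass function of $\Lambda$, and $\theta$ the odd Jacobi theta function,
normalized by $\theta'(0)=1$. Put
\[
\rho=\frac{\theta'}{\theta},\qquad \beta=\frac{\rho^2-\wp}{2},\qquad
\phi(u,z)=\frac{\theta(u+z)}{\theta(u)\theta(z)}
=\frac1u+\rho(z)+\beta(z)u+O(u^2),
\]
and $\phi'=\partial_u\phi$. The function $\phi$ is $1$-periodic in both
variables, and
\[
\phi(u+\tau,z)=\e^{-2\pi\I z}\phi(u,z),\qquad \phi(-u,-z)=-\phi(u,z).
\]
All these functions are holomorphic in $p$ at $p=0$. There $\Lambda$ is read as
$\Z$, $\phi=\pi\cot\pi u+\pi\cot\pi z$ and $\beta=-\pi^2/3$. We write
$x_{ij}=x_i-x_j$, and likewise for other variables. The Laplacian is denoted
by $\Delta$.

Since $H$ commutes with $\mathrm{sl}_2$, it is enough to consider highest weight
vectors with $M\le N/2$ reversed spins. They form a space of dimension
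$d=\binom NM-\binom N{M-1}$. We assume $M\ge2$.

For $I=(i_1,\dots,i_M)\in\{1,\dots,N\}^M$, put $x_I=(x_{i_1},\dots,x_{i_M})$. Let
$I(ab)$ be $I$ with its entries $a$ and $b$ exchanged, and let $I[a\to j]$ be
$I$ with $i_a$ replaced by $j$. We call $I$ injective if its entries are
distinct. A state has components $\psi_I$, indexed by injective $I$ and
independent of the ordering of $I$, and
\begin{equation}\label{Hcomp}
(H\psi)_I=\tfrac12\Delta\psi_I-\sum_{i<j}\ell(\ell+\epsilon_{ij})\wp(x_{ij})\psi_I
-\ell\sum_a\sum_{j\notin I}\wp(x_j-x_{i_a})\psi_{I[a\to j]} .
\end{equation}
Here $\epsilon_{ij}=0$ if exactly one of $i,j$ occurs in $I$, and
$\epsilon_{ij}=1$ otherwise. Formula~(\ref{Hcomp}) also makes sense for
components that depend on the ordering. It then commutes with the sum $\Sym$
over all orderings.

\section{The KZB operators}\label{3}

Let $S$ be the $\gl_N$-module spanned by the monomials $u^n$ with
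$n\in(\ell+\Z)^N$ and $\sum n_i=N\ell-M$, on which $e_{ij}$ acts as
$u_i\partial/\partial u_j$. For a positive integer $\ell$ it contains
$S^{N\ell-M}\C^N$. We number the factors of $S\otimes(\C^N)^{\otimes M}$ by
$0,\dots,M$ and attach to them points $z_0=0,z_1,\dots,z_M$, distinct modulo
$\Lambda$. The zero weight space, that is the space of weight
$(\ell,\dots,\ell)$, has the basis
$u^{n(I)}\otimes e_{i_1}\otimes\cdots\otimes e_{i_M}$. Here $I$ is arbitrary, and
$n_i(I)$ is $\ell$ minus the number of entries of $I$ equal to $i$.

Functions of $x\in\C^N$ with values in this space are acted on by
\begin{align*}
H_a&=-\sum_ie_{ii}^{(a)}\partial_i+\sum_{b\neq a}\Big(\rho(z_{ab})
\sum_ie_{ii}^{(a)}e_{ii}^{(b)}+\sum_{i\neq j}\phi(x_{ji},z_{ab})
e_{ij}^{(a)}e_{ji}^{(b)}\Big),\\
H_0&=\tfrac12\Delta-\tfrac12\sum_b\sum_{i\neq j}\wp(x_{ij})e_{ij}^{(b)}e_{ji}^{(b)}\\
&\qquad+\sum_{b<c}\Big(\beta(z_{bc})\sum_ie_{ii}^{(b)}e_{ii}^{(c)}
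+\sum_{i\neq j}\phi'(x_{ji},z_{bc})e_{ij}^{(b)}e_{ji}^{(c)}\Big),
\end{align*}
where $1\le a\le M$ and $0\le b,c\le M$. Up to scalars and centre of mass terms,
these are the KZB operators at the critical level. They commute~\cite{FV95}.

We need them in components, with $a,b$ now running from $1$ to $M$. For any $I$,
put $i=i_a$ and $n_j=n_j(I)$. Then
\begin{equation}\label{Ha}
\begin{split}
(H_a\Psi)_I={}&\big(n_i\rho(z_a)-\partial_i\big)\Psi_I
+(n_i+1)\sum_{j\neq i}\phi(x_{ji},z_a)\Psi_{I[a\to j]}\\
&+\sum_{b\neq a}\phi(x_{i_b}-x_i,z_{ab})\Psi_{I(ab)},
\end{split}
\end{equation}
where the last coefficient is replaced by $\rho(z_{ab})$ when $i_b=i$. For
injective $I$,
\begin{equation}\label{H0}
\begin{split}
(H_0\Psi)_I={}&\Big(\tfrac12\Delta-\sum_{i<j}(n_in_j+\ell)\wp(x_{ij})
+(\ell-1)\sum_a\beta(z_a)\Big)\Psi_I\\
&+\ell\sum_a\sum_{j\neq i_a}\phi'(x_j-x_{i_a},z_a)\Psi_{I[a\to j]}
+\sum_{a<b}\phi'(x_{i_b}-x_{i_a},z_{ab})\Psi_{I(ab)} .
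\end{split}
\end{equation}

\section{Setting up of the ansatz}\label{4}

\subsection{The form of the eigenfunctions}

From now on $z_a\in\C/\Z$ and $z_1+\dots+z_M=0$. Put
$\delta(y)=\prod_{a<b}\theta(y_{ab})$ for $y\in\C^M$.

\begin{mydef}
The space $\V_z$ consists of the functions $F(y)$ such that $\delta F$ is entire,
$F$ depends only on the differences $y_{ab}$, $F$ is $1$-periodic in each $y_a$,
and $F$ is multiplied by $\e^{-2\pi\I z_a}$ under $y_a\to y_a+\tau$.
\end{mydef}

We look for eigenfunctions of the form
\begin{equation}\label{ansatz}
\psi_I(x)=\Sym\, F(x_I)\,\Psi_I(x),\qquad F\in\V_z ,
\end{equation}
where $\Psi$ is a joint eigenfunction of the KZB operators.

Write $\delta F=\sum_mG_m\e^{2\pi\I m\cdot y}$, with $m_a\in\frac{M-1}2+\Z$ and
$\sum m_a=0$. The quasi-periodicity says that
\begin{equation}\label{rec}
G_{m+Me_a-(1,\dots,1)}=(-1)^{M-1}p^{\,m_a+(M-1)/2}\,\e^{2\pi\I z_a}G_m .
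\end{equation}
This splits the exponents into $M^{M-2}$ classes. We use as coordinates the
coefficients $G_m$ at one shortest vector of each class. The spaces $\V_z$ then
form a holomorphic vector bundle of rank $M^{M-2}$, which extends to $p=0$.

At $p=0$ only shortest vectors occur. They satisfy
$\sum_{a\in A}m_a\le|A|(M-|A|)/2$ for every subset $A$. So $F$ has a finite
limit when all $\Imag y_{ab}$ tend to infinity with fixed signs. Moreover
(\ref{rec}) gives
\begin{equation}\label{ends}
F|_{y_a=-\I\infty}=\e^{2\pi\I z_a}F|_{y_a=+\I\infty}\qquad(p=0).
\end{equation}

\subsection{The auxiliary operator}

Let $s_{ab}$ exchange $y_a$ and $y_b$. For $\kappa\in\C^M$ put
\begin{equation}\label{L}
\begin{split}
\LL={}&\frac{\ell+1}2\Delta-\sum_a\kappa_a\partial_a-(2\ell-1)\sum_{a<b}\wp(y_{ab})\\
&-\sum_{a<b}\Big(\phi(y_{ab},z_{ab})(\partial_a-\partial_b)
+\phi'(y_{ab},z_{ab})\Big)s_{ab}.
\end{split}
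\end{equation}
This operator does not depend on $N$. It preserves the periodicity conditions of
$\V_z$, and on $\V_z$ it depends only on the differences $\kappa_{ab}$.

For $F\in\V_z$, expand in $y_a$ with the other variables fixed:
$F=R_{ab}/y_{ab}+C_{ab}+O(y_{ab})$. We regard $R_{ab}$ and $C_{ab}$ as functions
on the hyperplane $y_a=y_b$, so that $R_{ba}=-R_{ab}$. On this hyperplane define
\begin{equation}\label{B}
\begin{split}
B_{ab}={}&(\ell-1)(C_{ab}+C_{ba})-\big(\kappa_{ab}-2\rho(z_{ab})\big)R_{ab}\\
&+\sum_{c\neq a,b}\Big(\phi(y_{ca},z_{ca})\,s_{ac}R_{cb}
+\phi(y_{ca},z_{cb})\,s_{bc}R_{ca}\Big).
\end{split}
\end{equation}

\begin{prop}\label{pole}
For $F\in\V_z$ we have $\LL F=-B_{ab}/y_{ab}^2+O(1/y_{ab})$. In particular, all
$B_{ab}$ vanish if $F$ is an eigenfunction of $\LL$.
\end{prop}

\begin{proof}
Put $u=y_{ab}$ and expand at fixed $y_a+y_b$. Then $F=R/u+F_0+O(u)$, with
$R=R_{ab}$ and $2F_0=C_{ab}+C_{ba}$. Modulo $O(1/u)$, the first line
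of~(\ref{L}) gives
\[
2(\ell+1)\frac R{u^3}+\kappa_{ab}\frac R{u^2}
-(2\ell-1)\Big(\frac R{u^3}+\frac{F_0}{u^2}\Big),
\]
and the term containing $s_{ab}$ gives $-3R/u^3+(F_0-2\rho(z_{ab})R)/u^2$. The
cubic poles cancel. The term containing $s_{ac}$ gives
$-\phi(y_{ca},z_{ca})(s_{ac}R_{cb})/u^2$, and the term containing $s_{bc}$ gives
the same expression with $a$ and $b$ exchanged. No other term has a double pole.
\end{proof}

\section{The cancellation of the unwanted terms}\label{5}

\begin{prop}\label{main}
Let $\ell\neq1$. Suppose that $H_0\Psi=\varepsilon_0\Psi$ and $H_a\Psi=k_a\Psi$ for
$a=1,\dots,M$. Suppose that $F\in\V_z$ satisfies $\LL F=\varepsilon_1F$ with
$\kappa_a=k_a+\rho(z_a)$. Then the function~(\ref{ansatz}) takes values in the
highest weight vectors, and
\[
H\psi=\Big(\varepsilon_0+\varepsilon_1+\sum_a\beta(z_a)\Big)\psi .
\]
\end{prop}

\begin{proof}
Let $I$ be injective, $y=x_I$ and $f_I=F(y)\Psi_I$. Let $F^{(a)}(u)$ be $F$ with
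$y_a$ replaced by $u$. We expand $\Delta f_I$ by the Leibniz rule. We eliminate
$\Delta\Psi_I$ by~(\ref{H0}) and $\partial_{i_a}\Psi_I$ by~(\ref{Ha}). The
difference $n_in_j+\ell-\ell(\ell+\epsilon_{ij})$ equals $1-2\ell$ if $i,j\in I$,
and vanishes otherwise. Hence
\begin{equation}\label{first}
\big((H-\varepsilon_0)f\big)_I=A\,\Psi_I+\sum_{a<b}T_{ab}\Psi_{I(ab)}+\ell\sum_aU_a,
\end{equation}
where
\begin{align*}
A&=\tfrac12\Delta F+\sum_a\big((\ell-1)\rho(z_a)-k_a\big)\partial_aF\\
&\qquad-(\ell-1)\sum_a\beta(z_a)F-(2\ell-1)\sum_{a<b}\wp(y_{ab})F,\\
T_{ab}&=\phi(y_{ba},z_{ab})(\partial_a-\partial_b)F-\phi'(y_{ba},z_{ab})F,\\
U_a&=\sum_{j\neq i_a}g_a(x_j)\Psi_{I[a\to j]}
-\sum_{j\notin I}\wp(x_j-y_a)F^{(a)}(x_j)\Psi_{I[a\to j]},
\end{align*}
and $g_a(u)=\phi(u-y_a,z_a)\partial_aF-\phi'(u-y_a,z_a)F$.

Since $z_a\notin\Lambda$, a function of $u$ with the multipliers of $\phi(u,z_a)$
is determined by its polar parts. Therefore
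\begin{equation}\label{PF}
\wp(u-y_a)F^{(a)}(u)=g_a(u)+\sum_{b\neq a}\wp(y_{ab})R_{ab}\,\phi(u-y_b,z_a).
\end{equation}
The constant terms of~(\ref{PF}) at $u=y_a$ and at $u=y_c$ are
\begin{gather*}
\sum_{b\neq a}\wp(y_{ab})R_{ab}\phi(y_{ab},z_a)
=\tfrac12\partial_a^2F-\rho(z_a)\partial_aF+\beta(z_a)F,\\
g_a(y_c)+\sum_{b\neq a,c}\wp(y_{ab})R_{ab}\phi(y_{cb},z_a)
=\wp(y_{ac})\big(C_{ac}-\rho(z_a)R_{ac}\big)+\wp'(y_{ca})R_{ac}.
\end{gather*}
For $b\neq a$, put $J=I[a\to i_b]$ and
\[
S_{ab}=\sum_{j\neq i_b}\phi(x_j-y_b,z_a)\Psi_{I[a\to j]},\qquad
W_{ab}=\big(C_{ab}-\rho(z_a)R_{ab}\big)\Psi_J-R_{ab}S_{ab}.
\]
Both depend only on the triple $(J,a,b)$. We insert~(\ref{PF}) in $U_a$ and
complete the sums over $j\notin I$ to $S_{ab}$. The two constant term identities
then give
\begin{equation}\label{U}
\begin{split}
U_a={}&\big(\tfrac12\partial_a^2F-\rho(z_a)\partial_aF+\beta(z_a)F\big)\Psi_I\\
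&+\sum_{b\neq a}\big(\wp(y_{ab})W_{ab}+\wp'(y_{ba})R_{ab}\Psi_J\big).
\end{split}
\end{equation}

Now apply $\Sym$ to~(\ref{first}). We may replace $T_{ab}\Psi_{I(ab)}$ by
$(s_{ab}T_{ab})\Psi_I$. The coefficient of $\Psi_I$ is then
$\LL F+\sum_a\beta(z_a)F$, which is the wanted term. The unwanted terms are those
in the second line of~(\ref{U}).

We group them according to the sites $i=i_a$ and $j=i_b$. Let $K$ be the set of
entries of $I$ other than $i$. The terms of one group share the factors
$\wp(x_{ij})$ and $\wp'(x_{ji})$. They are indexed by the triples $(J,a,b)$ in
which $J$ has set of entries $K$ and takes the value $j$ at the two places
$a\neq b$. We claim that, summing over these triples,
\begin{equation}\label{cancel}
\sum R_{ab}\Psi_J=0,\qquad \sum W_{ab}=0 .
\end{equation}
The first equality follows from $R_{ba}=-R_{ab}$. For the second we
use~(\ref{Ha}) at $J$, where $n_j(J)=\ell-2$. This equation expresses
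$(\ell-1)S_{ab}$ and gives, with $y=x_J$,
\[
\begin{split}
(\ell-1)W_{ab}={}&\Big((\ell-1)C_{ab}-\big(\kappa_a-\rho(z_{ab})\big)R_{ab}\Big)\Psi_J
-R_{ab}\partial_j\Psi_J\\
&+R_{ab}\sum_{c\neq a,b}\phi(y_{cb},z_{ac})\Psi_{J(ac)} .
\end{split}
\]
The derivatives cancel between $(J,a,b)$ and $(J,b,a)$. A given $\Psi_J$ occurs in
these two triples, and also in $(J(ac),c,b)$ and $(J(bc),c,a)$ for each
$c\neq a,b$. Its total coefficient is $B_{ab}(x_J)$, which vanishes by
Proposition~\ref{pole}. This proves~(\ref{cancel}) and the eigenvalue equation.

It remains to show that $\sum_{i\notin K}\psi_{K\cup\{i\}}=0$ whenever $|K|=M-1$.
In place of~(\ref{PF}) we use $F^{(a)}(u)=\sum_{b\neq a}R_{ab}\phi(u-y_b,z_a)$.
If the entries of $I$ other than $i_a$ form the set $K$, the same completion of
sums gives
\[
\sum_{i\notin K}F^{(a)}(x_i)\Psi_{I[a\to i]}=-\sum_{b\neq a}W_{ab}.
\]
The sum over $a$ and over the orderings of $K$ vanishes by~(\ref{cancel}).
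\end{proof}

\section{The auxiliary problem}\label{6}

The equation $\LL F=\varepsilon_1F$ is a finite algebraic system for $\kappa$,
$\varepsilon_1$ and the coordinates of $F$. It is overdetermined for $M\ge3$. We
first solve it near $\ell=\infty$.

Put $\nu=1/(\ell+1)$ and $\lambda_a=-\nu\kappa_a$. The operator $\nu\LL$ is
holomorphic at $\nu=0$, where it equals
$\frac12\Delta+\sum\lambda_a\partial_a-2\sum_{a<b}\wp(y_{ab})$. Let $\X$ be the
analytic set of the points $(p,\nu,z,\lambda,[F],e)$ with $|p|<1$,
$z_{ab}\notin\Lambda$, $[F]\in\mathbb P\V_z$ and $\nu\LL F=eF$. Let $\X_0$ be the
union of its irreducible components of dimension at least $M+2$.

We use the following known facts about the spinless $M$-body system
\cite{OS,CEO,CV,VSC}.

(a) The operators $D_1=\sum\partial_a$ and
$D_2=\frac12\Delta-g(g-1)\sum_{a<b}\wp(y_{ab})$ belong to a commuting family
$D_1,\dots,D_M$ of symmetric operators with elliptic coefficients, holomorphic
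in $g$ and $p$. The equations $D_r\Phi=E_r\Phi$ define a local system of rank
$M!$ with regular singularities on the hyperplanes $y_{ab}\in\Lambda$.

(b) Let $2g\notin\Z$. Near a generic point of $y_{ab}=0$, every solution has the
form $y_{ab}^gh_1+y_{ab}^{1-g}h_2$, with $h_1,h_2$ holomorphic and even in
$y_{ab}$. For $g=2$ all solutions are meromorphic, with at most simple poles.

(c) For $g=2$, $p=0$ and generic $\lambda$ there is a solution
$\e^{\lambda\cdot y}F^\lambda$ with $\delta F^\lambda$ a trigonometric polynomial
in the differences $y_{ab}$. The eigenvalues $E_r(\lambda)$ generate the
symmetric polynomials in $\lambda$. When all $|\Imag y_{ab}|\to\infty$,
\begin{equation}\label{BA}
F^\lambda\to\prod_{a<b}\big(\lambda_{ab}+2\pi\I\sgn\Imag y_{ab}\big).
\end{equation}

In view of (\ref{ends}) and (\ref{BA}), we define $z(\lambda)$ by
\begin{equation}\label{zl}
\e^{2\pi\I z_a}=\prod_{b\neq a}\frac{\lambda_{ab}-2\pi\I}{\lambda_{ab}+2\pi\I}.
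\end{equation}
We call $z$ \emph{admissible} if $z_{ab}\notin\Lambda$ for $a\neq b$, and
$\sum_{a\in A}z_a\notin\Lambda$ for every nonempty proper subset $A$. For generic
$\lambda$ and small $p$, the point $z(\lambda)$ is admissible.

\begin{prop}\label{local}
For generic $\lambda^0$, the data $p=\nu=0$, $z(\lambda^0)$, $\lambda^0$,
$F^{\lambda^0}$ define a point $P(\lambda^0)$ of $\X_0$. It is a limit of points
with $p\neq0$ near which $\X$ contains a graph over the coordinates
$(p,\nu,\lambda)$.
\end{prop}

\begin{proof}
\emph{Deformation in $p$.} Take $g=2$ and $E=E(\lambda')$ with $\lambda'$ near
$\lambda^0$. By (a) and (b), the solutions multiplied by $\delta$ form an
$M!$-dimensional space of entire functions, which depends holomorphically on
$(p,E)$. At $p=0$, the permutations of $\e^{\lambda'\cdot y}F^{\lambda'}$ form a
basis of solutions, and $\Z^M$ acts on them by distinct characters. So each of
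these lines deforms to a unique eigenline of $\Z^M$ for small $p$. By uniqueness,
the deformed line is stable under the translations by $\tau$.

We thus get a solution $\e^{\lambda\cdot y}F$ with $F\in\V_z$ for some $z$. As
$p\to0$ we have $\lambda\to\lambda'$ and $\delta F\to\delta F^{\lambda'}$ locally
uniformly. Take in~(\ref{rec}) a permutation $m$ of
$(\frac{M-1}2,\dots,-\frac{M-1}2)$ with $m_a=-\frac{M-1}2$. This expresses
$\e^{2\pi\I z_a}$ as a ratio of two Fourier coefficients, whose limits are
nonzero by~(\ref{BA}). Hence $z\to z(\lambda')$. For small $p$ the map
$E\mapsto\lambda$ is locally invertible. We fix one of these solutions, with
$p\neq0$, as base point.

\emph{Two local systems.} Let $Y\subset\C^M$ be the complement of the hyperplanes
$y_{ab}\in\Lambda$. The group $\Gamma=S_M\ltimes\Lambda^M$ acts freely on $Y$. Let
$\mathcal B=\pi_1(Y/\Gamma)$, and let $T\in\mathcal B$ be a half turn around one
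of the hyperplanes. They are all conjugate under $\Gamma$, so imposing $T^2=1$ in
$\mathcal B$ gives $\Gamma$.

We consider two local systems of rank $M!$ on $Y/\Gamma$. Their sections are
functions on preimages in $Y$. The first, $\mathcal S(\nu,E)$, consists of the
$\Gamma$-invariant solutions of (a) with $g=2-\nu$. The second is built from the
commuting elliptic Dunkl operators~\cite{BFV}
\[
\nabla_a=\partial_a-\nu\sum_{b\neq a}\phi(y_{ba},z_{ab})s_{ab},
\]
where for the moment we drop the condition $\sum z_a=0$. The local system
$\mathcal D(\nu,z,\lambda)$ consists of the solutions of
$\nabla_a\chi=\lambda_a\chi$ that are $1$-periodic and are multiplied by
$\e^{2\pi\I z_a}$ under $y_a\to y_a+\tau$. The $M!$ values $\chi(\sigma y)$ at a
point can be prescribed arbitrarily, and they determine $\chi$.

Near $y_{ab}=0$ the second system is Fuchsian with residue $-\nu s_{ab}$. Together
with (b), this shows that both monodromies satisfy, for small $\nu$,
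\begin{equation}\label{Hecke}
(T-\e^{-\pi\I\nu})(T+\e^{\pi\I\nu})=0 .
\end{equation}
At the base point, $\mathcal D$ is induced from the character
$(\e^{\lambda_a},\e^{\tau\lambda_a-2\pi\I z_a})_a$ of $\Lambda^M$. This character
has trivial stabilizer in $S_M$, so $\mathcal D$ is irreducible. The map
$\chi\mapsto\Sym F\chi$ is an isomorphism from $\mathcal D$ onto $\mathcal S$.

\emph{Deformation in $\nu$.} Let $\mathcal R$ be the analytic space of pairs
formed by $\nu$ and a representation $\mathcal B\to\mathrm{GL}_{M!}$
satisfying~(\ref{Hecke}). At the base point, the tangent vectors with $d\nu=0$
are the cocycles of $\Gamma$ with values in $\operatorname{End}\mathcal D$. The
group $H^1(\Gamma,\operatorname{End}\mathcal D)
=H^1(\Lambda^M,\operatorname{End}\mathcal D)^{S_M}$ has dimension $2M$. So the
Zariski tangent space of $\mathcal R$ has dimension at most $(M!)^2+2M$.

The conjugates of the monodromies of $\mathcal D(\nu,z,\lambda)$ form an immersed
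manifold of exactly this dimension. Indeed $(z,\lambda)$ are local coordinates on
the characters of $\Lambda^M$. Hence they fill a neighbourhood of the base point
in $\mathcal R$. For all nearby $(p,\nu,E)$ there is therefore an isomorphism
$\iota:\mathcal D(\nu,z,\lambda)\to\mathcal S(\nu,E)$, with $z$, $\lambda$ and
$\iota$ holomorphic in the parameters.

Since the values $\chi(\sigma y)$ are arbitrary, $\iota(\chi)=\Sym F\chi$ for a
unique holomorphic function $F$ on $Y$. It has the multipliers required in
$\V_z$. Let $\nu\neq0$ be small. Near a generic point of $y_{ab}=0$, the system
$\mathcal D$ has a basis of the form $y_{ab}^{\mp\nu}$ times holomorphic vectors
that stay independent on the hyperplane. As $\iota$ commutes with $T$, the images
of these solutions are $y_{ab}^{2-\nu}$ and $y_{ab}^{\nu-1}$ times holomorphic
functions, respectively. So $F$ has at most simple poles, and $\delta F$ is
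entire by Hartogs' theorem. Next, $\sum\nabla_a=\sum\partial_a$ gives
$\sum\partial_aF=(E_1-\sum\lambda_a)F$. Periodicity and continuity force
$E_1=\sum\lambda_a$, and then $\sum z_a=0$. Thus $F\in\V_z$.

Finally, the addition formula for $\phi$ gives
\[
\sum_a\nabla_a^2=\Delta+2\nu\sum_{a<b}\phi'(y_{ba},z_{ab})s_{ab}
+2\nu^2\sum_{a<b}\big(\wp(z_{ab})-\wp(y_{ab})\big).
\]
We use this to eliminate $\Delta\chi$, and $\nabla_a\chi=\lambda_a\chi$ to
eliminate $\partial_a\chi$. Since $g(g-1)-\nu^2=\nu(2\ell-1)$, we obtain
\[
D_2\Sym F\chi=\Sym\,(\nu\LL F+cF)\chi,\qquad
c=\tfrac12\sum_a\lambda_a^2-\nu^2\sum_{a<b}\wp(z_{ab}).
\]
Hence $\nu\LL F=(E_2-c)F$. As $E\mapsto\lambda$ is locally invertible, these
solutions form a graph over $(p,\nu,\lambda)$, of dimension $M+2$. The set $\X_0$
is closed, so it contains $P(\lambda^0)$.
\end{proof}

\begin{prop}\label{global}
Let $0<|p|<1$, $\ell\in\C$, and let $z$ be admissible. The set of $\kappa$ with
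$\sum\kappa_a=0$ for which $\LL$ has an eigenfunction in $\V_z$ is finite and
nonempty.
\end{prop}

\begin{proof}
The admissible triples $(p,\ell,z)$ form a connected manifold of dimension $M+1$.
Let $\mathcal Y$ be the analytic set of all solutions
$(p,\ell,z,\kappa,[F],\varepsilon_1)$ over it with $\sum\kappa_a=0$. We show that
the projection of $\mathcal Y$ to this manifold is proper.

Suppose that $\kappa\to\infty$ while $(p,\ell,z)$ converges. Along a subsequence,
$\kappa/|\kappa|\to\kappa^0\neq0$ and $F\to F^0\neq0$. Dividing $B_{ab}=0$ by
$|\kappa|$ gives $\kappa^0_{ab}R_{ab}=0$ for $F^0$. Let $A$ be the set of indices
on which $\kappa^0$ takes one given value. It is a proper subset, and $F^0$ has
no pole on $y_{ab}\in\Lambda$ for $a\in A$, $b\notin A$. Translate all $y_a$ with
$a\in A$ by $u$. Then $F^0$ becomes an entire function of $u$ with multipliers
$1$ and $\exp(-2\pi\I\sum_{a\in A}z_a)$. By admissibility it vanishes, a
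contradiction. So $\kappa$ stays bounded, and then so does $\varepsilon_1$.

By Remmert's theorem, the image $\bar{\mathcal Y}$ of $\mathcal Y$ in the
variables $(p,\ell,z,\kappa)$ is analytic. Its fibres over $(p,\ell,z)$ are
compact analytic subsets of $\C^M$, hence finite. By Proposition~\ref{local},
$\dim\bar{\mathcal Y}\ge M+1$. Its projection is therefore an analytic subset of
full dimension, which must be the whole manifold.
\end{proof}

\section{The Bethe equations}\label{7}

Let $\ell\ge2$ be an integer. The function $\Psi$ is then provided by the nested
Bethe ansatz of~\cite{FV95}, which we state for our module and normalization.

\begin{mydef}
For $r=1,\dots,N-1$, let $t^{(r)}$ be a family of $(N-r)\ell$ parameters, called
roots. Let $t^{(N)}$ be empty, and let
\[
t^{(0)}=(\underbrace{0,\dots,0}_{N\ell-M},z_1,\dots,z_M).
\]
Roots in the same or in adjacent families are assumed distinct modulo $\Lambda$,
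and those of $t^{(1)}$ are assumed distinct from the entries of $t^{(0)}$. A chain
of colour $i$ is a sequence $t_0,\dots,t_{i-1}$ with $t_r$ in $t^{(r)}$. To it we
attach the vector
\[
\prod_{r=1}^{i-1}\phi(x_i-x_r,\,t_r-t_{r-1})\;e_i .
\]
For $\xi\in\C^N$, the Bethe vector $\Psi$ is $\e^{\xi\cdot x}$ times a sum over all
ways of attaching one chain to each entry of $t^{(0)}$ so that every root is used
exactly once. Each term is the tensor product of the vectors of the chains. In
the first $N\ell-M$ factors, $e_i$ is replaced by $u_i$ and the factors are
multiplied.
\end{mydef}

Suppose that each root $t$ in $t^{(r)}$ satisfies
\begin{equation}\label{bethe}
\xi_r-\xi_{r+1}=\sum_{t'\in t^{(r-1)}}\rho(t-t')+\sum_{t'\in t^{(r+1)}}\rho(t-t')
-2\sum_{t'\in t^{(r)},\,t'\neq t}\rho(t-t').
\end{equation}
By~\cite{FV95}, we then have $H_a\Psi=k_a\Psi$ and $H_0\Psi=\varepsilon_0\Psi$, where
\begin{align}
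k_a&=-\xi_1+(N\ell-M)\rho(z_a)+\sum_{b\neq a}\rho(z_{ab})
-\sum_{t\in t^{(1)}}\rho(z_a-t),\label{ka}\\
\varepsilon_0&=\tfrac12\sum_i\xi_i^2+(N\ell-M)\sum_a\beta(z_a)+\sum_{a<b}\beta(z_{ab})
\label{e0}\\
&\qquad+\sum_{r=1}^{N-1}\Big(2\sum_{i<j}\beta(t^{(r)}_i-t^{(r)}_j)
-\sum_{i,j}\beta(t^{(r)}_i-t^{(r-1)}_j)\Big).\nonumber
\end{align}
Combining this with Proposition~\ref{main} gives the solution.

\begin{prop}\label{BAE}
Let $z$ be admissible, and let $(\kappa,F,\varepsilon_1)$ be a solution of the
auxiliary problem, as in Proposition~\ref{global}. Suppose that the roots
satisfy~(\ref{bethe}) and that
\begin{equation}\label{bethe2}
k_a+\rho(z_a)-k_{a+1}-\rho(z_{a+1})=\kappa_a-\kappa_{a+1},\qquad a=1,\dots,M-1,
\end{equation}
with $k_a$ given by~(\ref{ka}). Then $\psi_I=\Sym F(x_I)\Psi_I$ satisfies
$H\psi=(\varepsilon_0+\varepsilon_1+\sum_a\beta(z_a))\psi$, with $\varepsilon_0$
given by~(\ref{e0}).
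\end{prop}

By Proposition~\ref{global}, the right side of~(\ref{bethe2}) is a finitely valued
function of $z$. So for given $\xi$, equations (\ref{bethe}) and (\ref{bethe2})
are as many as the unknowns, namely $\ell N(N-1)/2+M-1$.

\begin{remark}
For $M=2$ we have $z_1=-z_2=z$, and $\V_z$ is spanned by $F=\phi(y_{12},z)$. The
condition $B_{12}=0$ reads $\kappa_{12}=2(\ell-1)\rho(z)+2\rho(2z)$. The residue
of $\LL F$ gives $\varepsilon_1=-2(\ell-1)\beta(z)-\beta(2z)$. By the addition
formula for $\rho$, equation~(\ref{bethe2}) becomes
\[
\sum_{t\in t^{(1)}}\frac1{\wp(z)-\wp(t)}=0 .
\]
\end{remark}

\section{Completeness}\label{8}

We return to complex $\ell$ and show that the ansatz~(\ref{ansatz}) generically
yields a full set of eigenfunctions.

Fix real numbers $b_1>\dots>b_N$ and let $|p|$ be small. On the contour
$\Imag x_j=b_j$, consider the Floquet functions $\e^{\xi\cdot x}h(x)$, where $h$ is
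$1$-periodic, square integrable, and depends only on the differences $x_{ij}$. We
call $\xi$ \emph{nonresonant} if $(\xi+2\pi\I n)^2\neq\xi^2$ for all nonzero
$n\in\Z^N$ with $\sum n_i=0$.

The restriction of $H$ to highest weight vectors, and the operator $H_0$, both
have the form $\frac12\Delta+V$, with $V$ bounded and holomorphic in $p$. So they
have compact resolvent. At $p=0$, the potential $V$ is a scalar plus a power
series without constant term in the variables $\e^{2\pi\I x_{j,j+1}}$. For $H$ the
constant term is scalar because $\sum P_{ij}$ is. For $H_0$ it is a combination
of Casimir operators.

Both operators are thus triangular in the Fourier basis at $p=0$. For nonresonant
$\xi$, the eigenvalue attached to $n=0$ has multiplicity $d$ for $H$ and $N^M$ for
$H_0$. Its eigenfunctions are determined by their leading coefficient, which is
the constant term of $h$. For small $p$ this eigenspace continues to a spectral
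subspace, holomorphic in the parameters~\cite{Ka}. For $H$ we denote it by
$\mathcal E(\xi)$. Its dimension is $d$.

\begin{prop}\label{complete}
There is a nonzero polynomial $\mathcal P(\ell,\xi)$ with the following property.
If $\mathcal P(\ell,\xi)\neq0$ and $\xi$ is nonresonant, then for all sufficiently
small $p\neq0$ the space $\mathcal E(\xi)$ has a basis of eigenfunctions of the
form~(\ref{ansatz}), with $\Psi$ and $F$ as in Proposition~\ref{main}.
\end{prop}

\begin{proof}
We may assume $\ell\neq\pm1$.

\emph{Reduction to $p=0$.} The operators $H_a$ preserve the spectral subspace of
$H_0$. At $p=0$ they act on leading coefficients by commuting matrices
$H_a^\infty$. These are obtained from~(\ref{Ha}) by the substitutions
\[
\partial_i\to\xi_i,\qquad \phi(x_{ji},z)\to\pi\cot\pi z-\pi\I\sgn(i-j).
\]
So at $p=0$ a solution consists of a point of $\X$ with all $z_a\neq0$, and a
vector $v$ with $H_a^\infty v=(\kappa_a-\rho(z_a))v$. These conditions are
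algebraic in the coordinates $\e^{2\pi\I z_a}$ and the other variables. The leading
coefficient $\psi^\infty$ of~(\ref{ansatz}) is bilinear in $F$ and $v$.

Let $\X_1$ be the union of those irreducible components of the algebraic variety
$\X\cap\{p=0\}$ that lie in $\X_0$. Call a solution \emph{good} if it lies on
$\X_1$, its joint eigenvalue is algebraically simple, and it is isolated among
the solutions with the same $(\ell,\xi)$.

Let $\xi$ be nonresonant. Near a good solution, the joint eigenvalue continues to
a holomorphic function $k(z,p)$. Its eigenvector $\Psi$ is also an eigenfunction of
$H_0$, by simplicity. Fix $\ell$ and impose the $M$ equations
$\kappa_a=k_a(z,p)+\rho(z_a)$ on $\X_0$. The resulting set has dimension at least
$1$ and meets $p=0$ in an isolated point. So it contains nearby solutions for all
small $p$. If $\psi^\infty\neq0$, then Proposition~\ref{main} and continuity show
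that their functions $\psi$ lie in $\mathcal E(\xi)$.

It therefore suffices to find $d$ good solutions with linearly independent
$\psi^\infty$. The pairs $(\ell,\xi)$ for which they exist form a constructible
set. We show that this set contains a Euclidean open set, and hence a Zariski
open one.

\emph{The limit $\nu=0$.} Put $w=\nu\xi$. The matrices $\nu H_a^\infty$ are
polynomial in $\nu$. At $\nu=0$ they act only on the index $i_a$, and the
eigenvalue equation becomes, with $\lambda=\lambda_a$ and $z=z_a$,
\[
(w_i-\lambda)c_i=\sum_j\big(\pi\cot\pi z-\pi\I\sgn(i-j)\big)c_j .
\]
Subtracting consecutive equations gives
\begin{equation}\label{onebody}
c_i(\lambda)=\frac1{\lambda-w_i-\pi\I}\prod_{j<i}
\frac{\lambda-w_j+\pi\I}{\lambda-w_j-\pi\I},\qquad
\e^{2\pi\I z}=\frac{Q(\lambda-\pi\I)}{Q(\lambda+\pi\I)},
\end{equation}
where $Q(u)=\prod_j(u-w_j)$. The second equality is the characteristic equation.

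Let $\lambda^0$ be generic, and in particular nonresonant. By the simplicity of
the scalar Floquet eigenvalue and by~(\ref{ends}), the points of
$\X\cap\{p=\nu=0\}$ near $P(\lambda^0)$ are the points $P(\lambda)$. So
$\X\cap\{p=0\}$ has dimension at most $M+1$ there. By Proposition~\ref{local},
$\X_0\cap\{p=0\}$ has dimension at least $M+1$ there. Hence $\X_1$ passes through
$P(\lambda^0)$ with dimension $M+1$.

Comparing (\ref{zl}) and (\ref{onebody}), we are left with
\begin{equation}\label{XXX}
\frac{Q(\lambda_a-\pi\I)}{Q(\lambda_a+\pi\I)}
=\prod_{b\neq a}\frac{\lambda_{ab}-2\pi\I}{\lambda_{ab}+2\pi\I},\qquad a=1,\dots,M .
\end{equation}
These are the Bethe equations of the inhomogeneous XXX chain. By~(\ref{BA}),
\[
\psi_I^\infty=\Sym\prod_{a<b}\big(\lambda_{ab}+2\pi\I\sgn(i_b-i_a)\big)
\prod_ac_{i_a}(\lambda_a).
\]
Scale $w$ and $\lambda$ to infinity. Then~(\ref{XXX}) becomes
$\sum_j(\lambda_a-w_j)^{-1}=2\sum_{b\neq a}\lambda_{ab}^{-1}$, and the normalized
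$\psi_I^\infty$ tends to $\Sym\prod_a(\lambda_a-w_{i_a})^{-1}$. For generic $w$,
these Gaudin equations have $d$ nondegenerate solutions up to permutation, whose
vectors form a basis of the highest weight space~\cite{RV,SV}. So for $w$ in an
open set, (\ref{XXX}) has $d$ isolated solutions with independent $\psi^\infty$.

We check that these solutions are generic enough. After clearing denominators,
the equations~(\ref{XXX}) are linear in $Q$. If $\lambda_{ab}\neq0,\pm2\pi\I$, the
$2M$ values $Q(\lambda_a\pm\pi\I)$ can be prescribed freely, because $N\ge2M$. The
solutions $(\lambda,Q)$ therefore form an affine bundle over an open subset of
$\C^M$. It is irreducible of dimension $N$, so any proper analytic subset of it
is avoided for generic $w$. In particular $\lambda$ is generic, $z(\lambda)$ is
admissible, and $Q(\lambda_a\pm\pi\I)\neq0$.

The same argument shows that each $\lambda_a$ is a simple root of the
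characteristic equation in~(\ref{onebody}), provided that this holds at one
solution. It holds at any real solution, since the logarithmic derivative of
$Q(\lambda-\pi\I)/Q(\lambda+\pi\I)$ is $2\pi\I\sum_j((\lambda-w_j)^2+\pi^2)^{-1}$.
To get a real solution, take real $\lambda_a$ far apart, put
$w_{2a}=\lambda_a+1$, and take $w_j$ far away for $j>2M$. Then solve~(\ref{XXX})
for $w_{2a-1}$ near $\lambda_a-1$ by the implicit function theorem.

\emph{Small $\nu$.} The joint eigenvalue is simple at each of our $d$ solutions, so
it continues holomorphically in $(\nu,w,z)$. The $M$ eigenvalue equations cut out
in $\X_1\times\C^N$ a set of dimension at least $N+1$. Our solution is isolated in
its fibre over $(\nu,w)$. So the projection to $(\nu,w)$ is finite and open near
it. Isolation, simplicity and linear independence all persist nearby. This gives
$d$ good solutions with independent $\psi^\infty$ for an open set of $(\ell,\xi)$.
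\end{proof}

\begin{remark}
Proposition~\ref{complete} covers generic $\xi$ for all but finitely many $\ell$.
It does not address exceptional quasi-momenta, large $|p|$, or self-adjoint
boundary conditions on the real line. For integer $\ell$, we have not shown that
the functions $\Psi$ occurring in it always come from solutions of~(\ref{bethe})
with distinct roots. Nor have we shown that every solution of (\ref{bethe}) and
(\ref{bethe2}) gives $\psi\neq0$. More than two spin states, and the difference
version of the model introduced in~\cite{KL24}, are not treated here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HH} Z.N.C. Ha, F.D.M. Haldane, {\it Models with inverse-square exchange},
Phys. Rev. B 46 (1992), 9359--9368.

\bibitem{HW} K. Hikami, M. Wadati, {\it Integrability of Calogero--Moser spin
system}, J. Phys. Soc. Japan 62 (1993), 469--472.

\bibitem{MP} J.A. Minahan, A.P. Polychronakos, {\it Integrable systems for
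particles with internal degrees of freedom}, Phys. Lett. B 302 (1993), 265--270.

\bibitem{BGHP} D. Bernard, M. Gaudin, F.D.M. Haldane, V. Pasquier, {\it
Yang--Baxter equation in long-range interacting systems}, J. Phys. A 26 (1993),
5219--5236.

\bibitem{TU} K. Takemura, D. Uglov, {\it The orthogonal eigenbasis and norms of
eigenvectors in the spin Calogero--Sutherland model}, J. Phys. A 30 (1997),
3685--3717.

\bibitem{Ch} O. Chalykh, {\it Integrability of the Inozemtsev spin chain},
{\tt arXiv:2407.03276}.

\bibitem{FV95} G. Felder, A. Varchenko, {\it Integral representation of solutions
of the elliptic Knizhnik--Zamolodchikov--Bernard equations}, Int. Math. Res.
Notices 5 (1995), 221--233.

\bibitem{In95} V.I. Inozemtsev, {\it On the spectrum of $S=1/2$ XXX Heisenberg
chain with elliptic exchange}, J. Phys. A 28 (1995), L439--L445.

\bibitem{In00} V.I. Inozemtsev, {\it Bethe-ansatz equations for quantum Heisenberg
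chains with elliptic exchange}, {\tt math-ph/9911022}.

\bibitem{KL22} R. Klabbers, J. Lamers, {\it How coordinate Bethe ansatz works for
Inozemtsev model}, {\tt arXiv:2009.14513}.

\bibitem{Bi} E. Billey, {\it Algebraic nested Bethe ansatz for the elliptic
Ruijsenaars model}, {\tt math/9806068}.

\bibitem{FV97} G. Felder, A. Varchenko, {\it Elliptic quantum groups and
Ruijsenaars models}, J. Stat. Phys. 89 (1997), 963--980.

\bibitem{BFV} V.M. Buchstaber, G. Felder, A.P. Veselov, {\it Elliptic Dunkl
operators, root systems, and functional equations}, Duke Math. J. 76 (1994),
885--911.

\bibitem{Che} I. Cherednik, {\it Elliptic quantum many-body problem and double
affine Knizhnik--Zamolodchikov equation}, Comm. Math. Phys. 169 (1995), 441--461.

\bibitem{EM} P. Etingof, X. Ma, {\it On elliptic Dunkl operators}, Michigan Math.
J. 57 (2008), 293--304.

\bibitem{OS} T. Oshima, H. Sekiguchi, {\it Commuting families of differential
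operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo
2 (1995), 1--75.

\bibitem{CEO} O. Chalykh, P. Etingof, A. Oblomkov, {\it Generalized Lam\'e
operators}, Comm. Math. Phys. 239 (2003), 115--153.

\bibitem{CV} O.A. Chalykh, A.P. Veselov, {\it Commutative rings of partial
differential operators and Lie algebras}, Comm. Math. Phys. 126 (1990), 597--611.

\bibitem{VSC} A.P. Veselov, K.L. Styrkas, O.A. Chalykh, {\it Algebraic
integrability for the Schr\"odinger equation and finite reflection groups},
Theor. Math. Phys. 94 (1993), 182--197.

\bibitem{Ka} T. Kato, {\it Perturbation theory for linear operators}, Springer
(1966).

\bibitem{RV} N. Reshetikhin, A. Varchenko, {\it Quasiclassical asymptotics of
solutions to the KZ equations}, {\tt hep-th/9402126}.

\bibitem{SV} I. Scherbak, A. Varchenko, {\it Critical points of functions,
$sl_2$ representations, and Fuchsian differential equations with only univalued
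solutions}, Moscow Math. J. 3 (2003), 621--645.

\bibitem{KL24} R. Klabbers, J. Lamers, {\it The deformed Inozemtsev spin chain},
{\tt arXiv:2306.13066}.

\end{thebibliography}
\end{document}
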